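# OPTIMAL BOUNDS FOR BOUNDED RANK SUBGROUPS OF COXETER GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the exponents of a Coxeter group must be to force its torsion-free $k$-generated subgroups to be free, and how large they must be to force all its $k$-generated subgroups to be quasiconvex. The answers are $k+2$ and $(1+o(1))\sqrt{k/2}$.

## 1. INTRODUCTION

When the defining relations of a group are long, its subgroups of small rank tend to be free and undistorted. Arzhantseva and Olshanskii [2] proved a freeness theorem of this kind for generic presentations, and Kapovich and Schupp [14] carried their method over to the Coxeter groups

$$(\dagger)\qquad G=\langle A\mid a^2=1,\ (ab)^{m_{ab}}=1\ \ (a,b\in A,\ a\ne b)\rangle .$$

Here $A$ is finite and $m_{ab}=\infty$ is allowed. A *reflection* is a conjugate of a letter of $A$, and a group is *$k$-generated* if it has a generating set of size at most $k$. If all $m_{ab}\ge4$ then $G$ is word-hyperbolic. A subgroup $H$ is then *quasiconvex* if geodesics with endpoints in $H$ stay uniformly close to $H$.

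Theorem A of [14] assumes that all $m_{ab}\ge 3k+1$. It says that torsion-free $k$-generated subgroups are free, that $k$-generated subgroups without reflections are quasiconvex, and that, if the finite exponents are even, all subgroups of rank at most $(k+1)/2$ are quasiconvex. We know of no later improvement of these bounds. Our first result is the exact bound for freeness.

**Theorem A.** *Let $k\ge2$. If all $m_{ab}\ge k+2$, then every torsion-free $k$-generated subgroup of $G$ is free and quasiconvex. For every $k\geq 2$, the freeness assertion fails if $k+2$ is replaced by $k+1$.*

For quasiconvexity, exponents of order $\sqrt k$ suffice, with no assumption on parity or on reflections.

**Theorem B.** *Let $m\ge4$ and suppose that all $m_{ab}\ge m$. If $k\le m(m-3)/2$, then every $k$-generated subgroup of $G$ is quasiconvex.*

Haglund and Wise [12] proved that quasiconvex subgroups of word-hyperbolic Coxeter groups are separable. Hence these subgroups are separable, which also strengthens Theorem B of [14].

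Let $q(m)$ be the least rank of a non-quasiconvex subgroup of a Coxeter group with all $m_{ab}\ge m$. Theorem B says that $q(m)>m(m-3)/2$. This is the right order of growth, and we also find the leading constant.

**Theorem C.** *We have $q(m)=(2+o(1))m^2$. More precisely, for every $\varepsilon>0$ and all sufficiently large $m$:*

1. *If all $m_{ab}\ge m$, then every subgroup of $G$ of rank at most $(2-\varepsilon)m^2$ is quasiconvex.*
2. *Some Coxeter group with all $m_{ab}\ge m$ has a non-quasiconvex free subgroup of rank at most $(2+\varepsilon)m^2$.*

We do not determine $q(m)$ exactly.

As in [14], the bounds are independent of $|A|$. The perimeter method of McCammond–Wise and Schupp [18, 21] and Wise's sectional curvature [23] treat all finitely generated subgroups, but need exponents that grow with the number of relations in which a generator takes part. Some restriction is unavoidable. Jankiewicz and Wise [13] showed that Coxeter groups with a fixed common exponent $m\geq 3$ and many generators are incoherent; see [9] for recent work on coherence. Carette and Weidmann [4] developed the method of [14] further to compute the rank of $G$ itself when the exponents are exponential in $|A|$.

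Our proofs follow one plan. We start from a wedge of $k$ loops, attach relator cells one at a time and fold, as in [22, 21, 15]. An Euler characteristic count shows that the cells cannot become densely packed gradually. They might still do so suddenly, in a long cascade of folds, and we exclude this by postponing every cell that has a free edge. Torsion is handled by cohomology with coefficients in a Clifford algebra; bounding ranks by twisted cohomology is a classical idea, see [16]. For Theorem C we show that each letter which becomes dense uses up about $m$ generators, while by Wise's theorem about $2m$ such letters are needed for quasiconvexity to fail.

## 2. REPRESENTING SUBGROUPS BY LABELED COMPLEXES

**Convention 2.1.** Unless stated otherwise, $G$ is given by $(\dagger)$ with all $m_{ab}\ge m\ge4$, and $H\le G$ is finitely generated and contains no reflection. We write $\Delta$ for the Schreier graph of $H$, with one edge labeled $a$ joining $Hg$ to $Hga$.

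The edges of our graphs are labeled by letters of $A$, and $[p]\in G$ denotes the element spelled by a path $p$. A connected graph *represents* the subgroup formed by the elements $[p]$ for closed paths $p$ at a base vertex. We work up to conjugacy. A graph representing $H$ has no loop-edges.

**Definition 2.2.** A *complex* is a finite connected labeled graph with finitely many 2-cells, each attached along a closed path with label $(ab)^{m_{ab}}$. Such a cell is an *$ab$-cell*, and also an *$a$-cell* and a *$b$-cell*. It is *short* if its boundary path is a proper power, and *long* otherwise.

A *folding move* identifies two equally labeled edges at a vertex, or identifies two cells with the same boundary. A complex is *folded* if no such move applies. Folding $Y$ completely gives a complex $\overline Y$ that does not depend on the order of the moves.

In a folded complex representing $H$, the components of the subgraph labeled by $a$ and $b$ are arcs and circles. We call them *$ab$-components*. Distinct $ab$-cells are disjoint, and a long $ab$-cell is bounded by a circle of length $2m_{ab}$.

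**Definition 2.3.** An edge is *free* if the boundaries of the cells traverse it exactly once in total. A *collapse* deletes a free edge and its cell. The inverse operation is an *expansion* $Y^+=Y\cup f\cup R$: the cell $R$ is attached along an alternating path of length $2m_{ab}-1$ in $Y$ and one additional edge $f$. *Sprouting* adds to a folded complex an edge leading to an additional vertex, keeping it folded.

All these operations preserve the represented subgroup. Folding is surjective on $\pi_1$, and the others preserve $\pi_1$.

**Lemma 2.4.** *Let $Y$ be a folded complex representing $H$. By finitely many sproutings and expansions, each expansion followed by complete folding, we can make any given finite connected based subgraph of $\Delta$ lift to the complex. We can also make any given closed path $p$ with $[p]=1$ null-homotopic.*

*Proof.* Suppose $Hu=Hv$. Modulo the relations $a^2=1$, the word $uv^{-1}$ is the label of a closed path times a product of words $w(ab)^{m_{ab}}w^{-1}$. Sprout until $u$, $v$ and the words $w(ab)^{m_{ab}-1}a$ can be read from the base vertex, then attach the corresponding cells and fold. Now $u$ and $v$ lead to the same vertex. A finite subgraph is described by finitely many such words and equalities. The second assertion follows in the same way. $\square$

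The next lemma is immediate from the definitions. It is our means of controlling cascades of folds.

**Lemma 2.5** (Postponing a cell)**.** *Let $Y^+$ be an expansion of a folded complex $Y$. Suppose that a cell $R'$ of $Y$ has an edge $f'$ which is free in $Y^+$, and that the graph of $Y^+$ without $f'$ is not folded. Put*

$$Y_1=Y-f'-R',\qquad Y_1^+=Y^+-f'-R',\qquad Y_2=\overline{Y_1^+},\qquad Y_2^+=Y_2\cup f'\cup R'.$$

*Then each $Y_i^+$ is an expansion of the folded complex $Y_i$ and has fewer edges than $Y^+$. Moreover, $Y_2^+$ is obtained from $Y^+$ by folding moves.*

Let $M$ be the real Clifford algebra, of dimension $2^{|A|}$, with generators $x_a$ and relations

$$x_a^2=1,\qquad x_ax_b+x_bx_a=2\cos\theta_{ab},$$

where $\theta_{ab}=2\pi/m_{ab}$, or $\pi/2$ if $m_{ab}=\infty$. The element $x_ax_b$ is a root of $t^2-2t\cos\theta_{ab}+1$. It therefore acts on $M$ semisimply, with eigenvalues $e^{\pm i\theta_{ab}}$. So $a\mapsto x_a$ makes $M$ a $G$-module, and

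$$(1)\qquad (ab)^z-1\text{ is invertible on }M\text{ if }z=1\text{ or }0<z<m_{ab}<\infty .$$

We normalize the dimensions of real vector spaces so that $\dim M=1$.

A *cochain* on $Y$ assigns to each path $p$ a vector $\xi(p)\in M$, with $\xi(pq)=\xi(p)+[p]\xi(q)$ and $\xi(pp^{-1})=0$. It is given by one arbitrary vector for each edge. It is a *cocycle* if it vanishes on the boundaries of cells. The *coboundary* of a function $\psi$ on the vertices is $d\psi(p)=[p]\psi(\text{end of }p)-\psi(\text{start of }p)$. Cocycles modulo coboundaries form $H^1(\pi_1Y,M)$.

**Definition 2.6.** For $K\subseteq A$, let $b_K(Y)$ be the dimension of the space of classes of cocycles that vanish on all edges with labels in $K$. Put $h=\dim M^H\le1$. For a finite, possibly disconnected, complex $Z$ with $V$ vertices, $E$ edges and $F$ long cells, put $\delta(Z)=E-V-F$.

**Lemma 2.7.** *Let $Y$ represent $H$.*

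1. *Folding, expanding and sprouting do not increase $b_K$.*
2. *Deleting a cell increases $b_K$ by at most $1$. A short cell imposes no condition on cocycles.*
3. *A collapse increases $b_K$ by at most $1$, and not at all if the label of the deleted edge is outside $K$.*
4. *We have $b_\emptyset(Y)\ge\delta(Y)+h$. If $\pi_1Y$ is $k$-generated, then $b_K(Y)\le b_\emptyset(Y)\le k-1+h$.*

*Proof.* A $\pi_1$-surjective map is injective on $H^1$, which gives part 1.

Each cell imposes one $M$-valued equation. If its boundary is $u^s$ with $s\ge2$, the equation is $(1+[u]+\dots+[u]^{s-1})\xi(u)=0$, and this operator is zero by (1). This gives part 2.

A cocycle extends uniquely over an expansion, and vanishing on the added edge is one equation. This gives part 3.

Finally, the cocycles have dimension at least $E-F$ and the coboundaries have dimension $V-h$. The upper bound in part 4 follows by comparison with a wedge of $k$ loops. $\square$

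## 3. SMALL CANCELLATION THEORY, QUASICONVEXITY AND REFLECTIONS

Following [21], a folded graph has the *Relator Path Property* if every path whose label is an alternating word in $a,b$ of length $2m_{ab}-3$ lies on a closed path with label $(ab)^{m_{ab}}$.

**Proposition 3.1** ([1, 21]; see [14, Propositions 3.1 and 4.2])**.**

1. *A nonempty word with no subword $aa$ which equals $1$ in $G$ contains an alternating subword in some $a,b$ of length $2m_{ab}-3$.*
2. *A finite connected folded graph with the Relator Path Property represents a quasiconvex subgroup.*

**Lemma 3.2.** *If $H$ is quasiconvex, every finite subgraph of $\Delta$ lies in a finite connected subgraph with the Relator Path Property.*

*Proof.* The hyperbolic group $G$ acts properly and cocompactly on the Niblo–Reeves cube complex [19], whose 1-skeleton contains the Cayley graph isometrically. Any compact set lies in a convex $H$-cocompact subcomplex [11, 20]. Intersect this subcomplex with the Cayley graph and pass to the quotient by $H$. A convex subgraph containing $2m_{ab}-3\ge m_{ab}$ consecutive edges of a relator polygon contains two opposite vertices, and hence the whole polygon. $\square$

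Wise proved that if $|A|=r\ge3$ and all exponents exceed $r(r-1)/(2r-4)$, then every finitely generated subgroup of $G$ is quasiconvex ([23, Theorem 13.3] and [17]; see [13, §4]). The case $|A|\le2$ is trivial, so we have:

**Proposition 3.3.** *If $|A|\le2m-2$, every finitely generated subgroup of $G$ is quasiconvex.*

The next lemma justifies Convention 2.1. For reflection subgroups of right-angled groups, compare [6].

**Lemma 3.4.** *Let $H\le G$ be any $k$-generated subgroup. Then $H$ has a $k$-generated subgroup $H_0$ without reflections such that $H$ is quasiconvex whenever $H_0$ is.*

*Proof.* Let $W$ be generated by the reflections in $H$. Delete from the Cayley graph all edges $\{g,ga\}$ with $gag^{-1}\in H$, and call the components *chambers*. Let $D$ be the chamber of $1$. By [7, 8], each chamber meets each $W$-orbit exactly once, and the reflections in the deleted edges adjacent to $D$ form a Coxeter generating set $S$ of $W$. Hence $H=W\rtimes H_0$, where $H_0=H\cap D$ is the stabilizer of $D$ in $H$. The group $H_0\cong H/W$ is $k$-generated and contains no reflection.

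The group $H$ is generated by $H_0$ and a finite set $S_0\subseteq S$, so the $H_0$-conjugates of $S_0$ generate $W$. They exhaust $S$, because no proper subset of $S$ generates $W$. Consequently any two adjacent chambers contain points of $H$ at distance at most $\kappa=\max_{s\in S_0}|s|$.

Each chamber meets $H$ in a coset $wH_0$. Each vertex has a nearest point of $H$ in its own chamber, since the retraction onto that chamber along $W$-orbits is 1-Lipschitz and preserves $H$.

Suppose $H_0$ is quasiconvex. We follow the usual proof of the Morse lemma. On a geodesic with endpoints in $H$, choose a vertex $x$ at maximal distance $\rho$ from $H$. Let $y,z$ be at distance $2\rho$ from $x$ on either side, or be the endpoints if those are nearer. Let $y',z'$ be nearest points of $H$ in their chambers.

Following the chambers along $[y,z]$, join $y'$ to $z'$ by at most $8\rho+1$ geodesics with endpoints in $H$, each of which has length at most $\kappa$ or joins two points of one coset $wH_0$. These lie within a uniform distance $\kappa'$ of $H$. Thus they, and also $[y,y']$ and $[z,z']$, are at distance at least $\rho-\kappa'$ from $x$. Thinness of geodesic polygons gives $\rho-\kappa'=O(\log(\rho+2))$, so $\rho$ is uniformly bounded. $\square$

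## 4. SPARSE COMPLEXES AND THE PROOFS OF THEOREMS A AND B

In this section $H$ is $k$-generated and $1\le k\le m(m-3)/2$. For a finite complex $Z$ put $P(Z)=2E-V$. Let $X(Z)\ge0$ be the maximum of $2E-3V$ over all subgraphs of $Z$, including the empty one. We write $d_v$ for the degree of a vertex.

**Definition 4.1.** A folded complex is *sparse* if $4F<P$ for every nonempty union of long cells. It is *admissible* if it represents $H$ and $b_\emptyset\le k-1+h$.

By Lemma 2.7, an admissible complex has $\delta\le k-1$, and it stays admissible when short cells are deleted. We will also use that $\delta(Z)\le\delta(Y)$ whenever $Y$ is connected and $Z$ is a nonempty subcomplex containing all its cells.

The following count is in the spirit of the Chiba–Nishizeki inequality [5].

**Lemma 4.2.** *Let $Z$ be a union of long cells in a folded complex, and let $N$ be the largest number of its cells through one edge. Then $4mF\le3P+NX$ and $N\le P/2m$.*

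*Proof.* Let $\Gamma_j$ be the union of the edges lying on at least $j$ cells. Different cells through an edge at $v$ continue along different edges at $v$, so $v$ lies in at most $d_v-1$ of the graphs $\Gamma_j$. Hence

$$4mF\le\sum_{j=1}^N2E(\Gamma_j)\le\sum_{j=1}^N\bigl(3V(\Gamma_j)+X\bigr)\le3P+NX .$$

If $N$ cells share an $a$-edge, their second letters are distinct. Each of these cells contains at least $2m$ edge-ends labeled by its second letter, all at vertices that also have an $a$-edge. So $P=\sum(d_v-1)\ge2mN$. $\square$

**Lemma 4.3.** *Let $Y$ be admissible, and suppose that $4F\le P+3$ for every union of long cells. Then $X(Y)<4k$ and $Y$ is sparse.*

*Proof.* Delete the short cells. If $X(Y)>0$, let $\Gamma$ be a subgraph realizing it; $\Gamma$ has no isolated vertices. Collapse free edges outside $\Gamma$ as long as possible, and let $Z$ be the union of $\Gamma$ and the remaining cells.

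An edge of $Z$ outside $\Gamma$ lies on at least two cells, so the vertices of $Z$ outside $\Gamma$ have degree at least three. Hence $2E(Z)-3V(Z)\ge X(Y)$. Adding an edge together with its endpoints does not decrease $P$, so $4F(Z)\le P(Z)+3$. Therefore

$$4(k-1)\ge4\delta(Z)=(2E-3V)+(P-4F)\ge X(Y)-3 .$$

Thus $X(Y)<4k\le2m(m-3)$. For any nonempty union of cells, Lemma 4.2 now gives $4mF<3P+(m-3)P=mP$. $\square$

**Lemma 4.4.** *Let $Y$ be admissible and sparse, with $F\ge1$ cells, all long. Let $U$ be the set of vertices lying on cells. Suppose that a subcomplex $Z$ contains all the cells, has all degrees at least $2$, and has $d_v\ge3$ for $v\in U$. Put $\Sigma=\sum_{v\in U}(d_v-3)$, with degrees taken in $Z$. Then*

$$4\delta(Y)\ge4(m-3)+(1-2/m)\Sigma\qquad\text{and}\qquad F<\binom m2 .$$

*Proof.* Put $Q=\sum_{v\in U}(d_v-1)\ge4m$ and $\rho=Q/F$. The union of the cells has $P\le Q$ and $X\le\Sigma$. So $\rho>4$ by sparseness, and Lemma 4.2 gives $\Sigma\ge8m^2/\rho-6m$. Also

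$$4\delta(Y)\ge2\sum_{v\in U}(d_v-2)-4F=(Q-4F)+\Sigma .$$

The first assertion follows because $Q-4F\ge4m(1-4/\rho)\ge4m-12-2\Sigma/m$.

If $F\ge\binom m2$, then the inequality of arithmetic and geometric means gives

$$4\delta(Y)\ge\binom m2(\rho-4)+\frac{8m^2}{\rho}-6m\ge4m\sqrt{m(m-1)}-2m^2-4m .$$

Since $4m\sqrt{m(m-1)}>4m^2-2m-1$, the right side exceeds $2m(m-3)-1\ge4k-1$. This contradicts $\delta(Y)\le k-1$. $\square$

The main technical step is the following.

**Proposition 4.5.** *If $Y$ is admissible and sparse and $Y^+=Y\cup f\cup R$ is an expansion, then $\overline{Y^+}$ is admissible and sparse.*

*Proof.* Admissibility follows from Lemma 2.7. We prove sparseness by induction on the number of edges of $Y^+$, and we may delete the short cells of $Y$. Let $R$ be an $ab$-cell, and let $\gamma$ be the $ab$-component of $Y$ along which it is attached.

If $\gamma$ bounds a cell, then $\overline{Y^+}=Y$. If $Y^+$ is folded, then adding $R$ to a union of cells raises $4F-P$ by at most $4$, and $R$ alone has $4F<P$. So Lemma 4.3 applies.

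Otherwise $f$ folds with an edge of $\gamma$. If $Y$ has a free edge outside $\gamma$, use Lemma 2.5 and apply the inductive hypothesis to $Y_1^+$ and then to $Y_2^+$. We may therefore assume that every free edge of $Y$ lies on $\gamma$.

**Claim.** $Y$ has fewer than $\binom m2$ cells.

Take the union of $\gamma$ and the cells of $Y$, and repeatedly remove vertices of degree at most one. Call the result $Z$. If a vertex on a cell had degree two in $Z$, both its edges would be free in $Y$ and so would lie on $\gamma$. That cell would then be bounded by $\gamma$, a case already dealt with. The Claim now follows from Lemma 4.4.

Thus $\overline{Y^+}$ has at most $\binom m2$ cells. In any union of its long cells, a vertex of degree $d$ lies on at most $\min\{\binom d2,\binom m2\}\le m(d-1)/2$ cells. Summing over the vertices gives $4F\le P$, and Lemma 4.3 applies again. $\square$

*Proof of Theorem B.* By Lemma 3.4 we may assume that $H$ contains no reflection. A folded wedge of at most $k$ loops representing $H$ is admissible and sparse. By Lemma 2.4, Proposition 4.5 and Lemma 4.3, every finite subgraph of $\Delta$ satisfies $2E-3V<4k$.

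Start with a finite connected subgraph of $\Delta$ representing $H$, with $E_0$ edges. Suppose a path violates the Relator Path Property. Its $ab$-circle in $\Delta$ has length dividing $2m_{ab}$ and is not covered by the path, so it has length exactly $2m_{ab}$. Add the missing edges, of which there are at most three, and repeat.

After $F$ steps, the union of the $F$ completed circles has $E\le E_0+3F$ edges. Regard these circles as long cells. Since $3P=4E+(2E-3V)$ and $N\le|A|$, Lemma 4.2 gives

$$4mF\le4E_0+12F+4k+4k|A| .$$

As $m\ge4$, the process stops. By Proposition 3.1, $H$ is quasiconvex. $\square$

*Proof of Theorem A.* Put $m=k+2$. Then $k\le m(m-3)/2$, so $H$ is quasiconvex. Let $r\le k$ be the rank of $H$. Let $Y$ be obtained from a folded wedge of $r$ loops representing $H$ by the operations of Lemma 2.4. Then $Y$ is admissible and sparse. It has no short cells, because $H$ is torsion-free.

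Collapse $Y$ as far as possible, and suppose that some cells remain. Lemma 4.4 applies to their union $Z$. Since $\delta(Y)\le k-1=m-3$, we get $\Sigma=0$ and $\delta(Y)=k-1$. So $Z$ is trivalent, and each of its edges lies on exactly two cells. The sum of the cells is then a cycle modulo $2$, whence

$$\dim H_1(Y;\mathbb F_2)=1+\delta(Y)+\dim H_2(Y;\mathbb F_2)\ge k+1 .$$

This is impossible, so $\pi_1Y$ is free.

In the sequence of epimorphisms $F_r\to\pi_1Y\to H$, the middle group is therefore free of rank $r$, and the first map is an isomorphism. By Lemma 2.4, every element of the kernel of $F_r\to H$ dies in some such $\pi_1Y$. Hence $H\cong F_r$.

For sharpness, let $|A|=3$ and let all exponents equal $m=k+1$. Start with two vertices joined by three differently labeled edges. Replace a vertex by a triangle, labeling each side like the outgoing edge opposite to it, and do this $m-1$ times. The result is a folded trivalent graph on $2m$ vertices in which every two letters form a single circle.

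Thus $G$ acts on the vertices, and each subgroup $\langle a,b\rangle$ acts freely. A vertex stabilizer is therefore torsion-free. It is the fundamental group of the closed surface obtained by filling the three circles, which has Euler characteristic $3-m=2-k$. This group is $k$-generated and is not free. $\square$

## 5. QUASICONVEXITY UP TO RANK $(2-o(1))m^2$

**Convention 5.1.** Fix $0<\varepsilon\le1/200$, let $m$ be large in terms of $\varepsilon$, and put

$$\lambda=\lfloor\varepsilon m\rfloor,\qquad \mu=(1-7\varepsilon)m,\qquad \eta=\varepsilon^2/50,\qquad \nu_0=50m/\varepsilon .$$

Thus $\eta\nu_0=\varepsilon m$. Let $H$ be $k$-generated with $k\le\mu(2m-2)$. By Lemma 3.4, part 1 of Theorem C follows once we show that $H$ is quasiconvex.

Given $C\subseteq A$, call its letters *old* and the other letters *new*. Edges are old or new according to their labels. Let $K$ be the random set consisting of $C$ and of each new letter independently with probability $\eta$. Let $\beta_C(Y)$ be the expectation of $b_K(Y)$.

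**Definition 5.2.** A long $c$-cell is *$c$-tight* if fewer than $\lambda$ of its $c$-edges are free, and *$c$-loose* otherwise. A folded complex representing $H$ is *$C$-tame* if its fundamental group is $k$-generated and, for each new letter $c$, it has at most $\lambda$ $c$-tight cells.

Choose $C$ maximal such that some $C$-tame complex has $\beta_C\le k-\mu|C|$. The empty set qualifies, by means of a folded wedge of loops. Put $\beta^*=k-\mu|C|$, and say *tame* for $C$-tame. Since $\beta_C\ge0$, we have $|C|\le2m-2$. By maximality,

$$(2)\qquad \beta_{C\cup\{c\}}(Y)>\beta^*-\mu\quad\text{for every tame }Y\text{ and every new }c.$$

Let $\omega(n)$ be the expectation of $\max\{0,(N-1)/(N+1)\}$, where $N$ is binomial with parameters $n,\eta$. Then $\omega(n)\ge\eta^2/3$ for $n\ge2$. Also $\omega(n)\ge1-2/(\eta n)$, because $1/(N+1)$ has expectation at most $1/(\eta n)$.

A *bigon* is a pair of differently labeled edges with the same endpoints.

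**Lemma 5.3.** *Let $Y$ be any complex representing $H$, and let $c$ be new. Let $S$ be a set of $c$-cells, $s$ of them long, such that every long $c$-cell outside $S$ has a free $c$-edge. For a $c$-edge $e$, let $n_e$ be the number of letters $a$ such that $e$ lies on an $ac$-cell of $S$. Then*

$$\beta_C(Y)-\beta_{C\cup\{c\}}(Y)\ge(1-\eta)\sum_e\omega(n_e)-s .$$

*Proof.* Fix $K$ with $c\notin K$. Let $N_e$ count those of the $n_e$ letters that lie in $K$, and let $T$ be the set of $c$-edges with $N_e\ge1$.

Prescribe values on $T$, and zero elsewhere, subject to the $s$ equations coming from $S$. We can correct this cochain to a cocycle on free $c$-edges of the other long $c$-cells. So the restrictions to $T$ of the cocycles vanishing on $K$-edges have dimension at least $|T|-s$.

Suppose such a cocycle is cohomologous to one that vanishes on both $K$-edges and $c$-edges. Then on $T$ it equals some $d\psi$ that vanishes on $K$-edges. On a component of the $K$-labeled subgraph, $\psi$ is determined by one value, and by (1) it is zero if the component contains a bigon. Let $w$ be the number of bigon-free components meeting $T$. We obtain

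$$b_K(Y)-b_{K\cup\{c\}}(Y)\ge|T|-s-w .$$

If an end of $e\in T$ lies in a bigon-free component, the cells through $e$ lead from it to $N_e$ distinct further vertices of that component, each an end of an edge of $T$. Hence $w\le\sum_{e\in T}2/(N_e+1)$, and $|T|-w\ge\sum_{e\in T}(N_e-1)/(N_e+1)$. Now take expectations, noting that $c\notin K$ with probability $1-\eta$ and that old letters only increase $N_e$. $\square$

Let $\nu(Y)$ be the greatest length of a sequence of long cells in which each cell has at least $\lambda$ new edges lying on no earlier one. Folding does not increase $\nu$, since such sequences lift. An expansion increases $\nu$ by at most one. Collapsing a $c$-loose cell through a $c$-edge, with $c$ new, lowers $\nu$ by at least one and raises $\beta_C$ by at most $\eta$. Such a collapse therefore does not increase $\beta_C+\eta\nu$. Collapses also preserve tameness.

**Proposition 5.4.** *Let $Y^+=Y\cup f\cup R$ be an expansion of a tame complex. Suppose that $\nu(Y^+)\le\nu_0$ and $\beta_C(Y^+)+\eta\nu(Y^+)\le\beta^*+\varepsilon m$. Then $\overline{Y^+}$ is tame.*

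*Proof.* We use induction on the number of edges of $Y^+$. If $R$ is attached along a cell of $Y$ with the same two letters, then $\overline{Y^+}=Y$. So we may assume that cells of $Y^+$ through a common edge have different pairs of letters. Fix a new letter $c$, and let $T$ be the set of $c$-edges lying on at least two cells of $Y^+$.

**Claim 1.** $|T|\le Lm$, where $L$ depends only on $\varepsilon$.

There are at most $\lambda+\nu_0+1$ long $c$-cells in $Y^+$. By (2) and Lemma 2.7, $\beta_{C\cup\{c\}}(Y^+)>\beta^*-\mu-1$. Lemma 5.3, applied to all $c$-cells, gives

$$(1-\eta)\eta^2|T|/3-(\lambda+\nu_0+1)\le\varepsilon m+\mu+1 ,$$

which proves Claim 1.

**Claim 2.** Fewer than $\lambda$ cells of $Y$ are $c$-tight in $Y^+$.

Suppose there are at least $\lambda$ such cells. At most $\lambda$ of them are $c$-tight in $Y$. Collapse some of the others in $Y$ through $c$-edges, until a set $S$ of exactly $\lambda$ remains. The resulting complex $Y'\subseteq Y$ is tame, and $\beta_C(Y')\le\beta^*+\varepsilon m+1$. Its long $c$-cells outside $S$ have free $c$-edges.

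Put $D=2/(\varepsilon\eta)$. Each cell of $S$ has at least $m-\lambda$ edges in $T$. The edges of $T$ lying on fewer than $D$ cells of $S$ account for at most $DLm\le\lambda^2$ incidences with $S$. So some cell of $S$ has at least $m-2\lambda$ $c$-edges with $n_e\ge D$. By Lemma 5.3,

$$\beta_C(Y')-\beta_{C\cup\{c\}}(Y')\ge(1-\eta)(1-\varepsilon)(1-2\varepsilon)m-\lambda\ge(1-5\varepsilon)m .$$

Hence $\beta_{C\cup\{c\}}(Y')\le\beta^*-\mu$, contrary to (2). This proves Claim 2.

If $Y^+$ is folded, it is tame by Claim 2. If no cell of $Y$ is $c$-loose in $Y^+$ for any new $c$, then $Y^+$ has at most $\lambda$ long $c$-cells for each new $c$, and so $\overline{Y^+}$ is tame.

In the remaining case, some cell of $Y$ is $c$-loose in $Y^+$ with $c$ new. Choose one of its free $c$-edges that is not needed for a given fold of $Y^+$, and use Lemma 2.5. The two numerical hypotheses pass to $Y_1^+$ and to $Y_2^+$, so we can apply the inductive hypothesis to each in turn. $\square$

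*Proof of Theorem C, part 1.* By a *new cell* we mean a long cell with at least one new letter.

**Claim 1.** In a tame complex, any $t$ new cells contain at least $100t$ new edges.

Assigning each cell to one of its new letters, we need only treat $t\geq 1$ long $c$-cells. They contain at least $\max\{m,\lambda(t-\lambda)\}$ $c$-edges. The first term is at least $100t$ if $t\le2\lambda$, and the second is if $t>2\lambda$.

Define the *complexity* of a tame complex to be the number of new edges minus four times the number of new cells. It is nonnegative by Claim 1. Call $Y$ *minimal* if it has least complexity among the tame complexes with $\beta_C\le\beta^*$.

A *block* of $Y$ is a component of the subcomplex formed by the vertices, the old edges and the cells with two old letters. Its *degree* is the number of ends of new edges in it. A block is *plain* if it has degree two, has no bigon and is simply connected.

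**Claim 2.** If $Y$ is minimal, then $\nu(Y)\le\nu_0-1$.

We may assume that $Y$ has new edges. Let $B$ be a block of degree one, or a bigon-free block of degree two. The new edges and the cells outside $B$ meet $B$ within a single point or arc. By van Kampen's theorem, the free product of the groups $\pi_1B$ over all such blocks is a free factor of $\pi_1Y$. By Grushko's theorem, at most $k$ of these blocks fail to be simply connected. No block of degree one is simply connected, for we could delete it together with its new edge.

Next, no new cell passes through four plain blocks in succession. Otherwise we make a version of the Arzhantseva–Olshanskii move: delete the cell, the four blocks and the five adjacent new edges. No other cell contains any of these edges, since it would cross a plain block in the same way and so have the same letters.

This move preserves $\pi_1$ and tameness, and it lowers the complexity. It does not increase $b_K$ for $K\supseteq C$. Indeed, if both letters of the cell lie in $K$, a cocycle vanishing on $K$-edges extends by zero. If not, it extends with a correcting value on one of the five edges whose label is outside $K$. So the move contradicts minimality.

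Let $E'$ be the number of new edges, $F'$ the number of new cells and $V'$ the number of bigon-free blocks. Counting cocycles and coboundaries that vanish on old edges gives $E'-F'-V'\le b_C(Y)\le k$. Now $2(E'-V')$ is the sum of $\deg B$ over the blocks with a bigon and of $\deg B-2$ over the others. The negative terms total at least $-k$.

Hence the blocks that have a bigon or have degree at least three have total degree at most $3(3k+2F')$. The remaining non-plain blocks have total degree at most $2k$.

Let $e$ be the number of new edges on new cells. Plain blocks link these edges into disjoint strings of at most four, and both ends of each string lie in non-plain blocks. So $e\le2(11k+6F')\le22k+0.12e$ by Claim 1. Thus $\nu(Y)\le e/\lambda\le25k/\lambda\le\nu_0-1$, proving Claim 2.

In particular, Proposition 5.4 applies to every expansion of a minimal complex, even after sprouting.

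**Claim 3.** Let $Y$ be minimal, and let $Y^+=Y\cup f\cup R$, where $f$ is old or folds with an edge of $Y$. Then $\overline{Y^+}$ is minimal, and $Y\to\overline{Y^+}$ is bijective on new edges and on new cells.

The map is surjective on new edges; say their number drops by $j$. Let $t$ be the number of new cells of $Y$ that become short or are identified with another cell of $Y$. Every edge of such a cell is identified with another edge of $Y$, so $j\ge50t$ by Claim 1. The complexity drops by at least $j-4t$. Minimality forces $j=t=0$ and excludes any additional new cell.

**Claim 4.** Let $Y$ be minimal and let $a$ be new. An alternating $ab$-path of length $2m_{ab}-3$ either lies on a new cell or covers a circle whose length properly divides $2m_{ab}$.

Let $\gamma$ be the $ab$-component of the path. Suppose $\gamma$ is an arc with fewer than $2m_{ab}$ edges. Then at most two sproutings and one expansion complete it to a cell, with no folding. This lowers the complexity, which is impossible.

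So $\gamma$ carries an alternating path of length $2m_{ab}$. Expand along all but its last edge and apply Claim 3. The image of $\gamma$ bounds a cell, and no two $a$-edges are identified. If that cell is long, it comes from a cell of $Y$ bounded by $\gamma$. If it is short, then $\gamma$ has at most $m_{ab}/2$ $a$-edges, so it is a circle of the same length as its image. This proves Claim 4.

Now let $Y$ be minimal, with blocks $B_1,\dots,B_s$. Each $B_i$ represents a finitely generated subgroup $H_i$ of the Coxeter group $\langle C\rangle$. Since $|C|\le2m-2$, Proposition 3.3 shows that $H_i$ is quasiconvex. By Lemma 3.2, the image of $B_i$ in the Schreier graph of $H_i$ in $\langle C\rangle$ lies in a finite connected graph $\Gamma_i$ with the Relator Path Property.

Apply Lemma 2.4 within each block, using old letters only. By Claim 3, new edges never fold. We reach a minimal complex $Y'$ with the same new edges and new cells, whose $i$-th block contains $\Gamma_i$.

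Let $\Gamma\subseteq Y'$ be the union of the new edges and the graphs $\Gamma_i$. It contains the image of the graph of $Y$, so it represents $H$ and contains the boundaries of all new cells. By Claim 4 for $Y'$, it has the Relator Path Property. By Proposition 3.1, $H$ is quasiconvex. $\square$

## 6. NON-QUASICONVEX FREE SUBGROUPS

We now prove part 2 of Theorem C. We construct an infinite complex made of identical levels, each of which collapses onto the one below, as in Bestvina–Brady Morse theory [3]. A level has about $2m$ vertices and uses about $2m$ letters. Nearly every pair of letters gives a cell that produces one edge of the next level.

Fix $r\ge11$, and let $p$ be the least prime with $(r-2)p\ge2m$. We let $m\to\infty$, so $p\sim2m/(r-2)$. Constants written $O(1)$ depend only on $r$.

**Classes and types.** The letters will form $r$ *teams*, indexed by $g\in\mathbb Z/r$. Team $g$ consists of two classes of *builders* $B_g^0,B_g^1$ and two classes of *anchors* $Z_g^0,Z_g^1$. Identify the $4r$ classes with distinct residues modulo $p$.

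We say that one class *copies* another, written $\to$, in the following cases:

$$B_g^i\to Z_{g'}^i\quad(g\ne g'),\qquad B_g^0\to B_{g'}^0\to B_g^1\to B_{g'}^1\to B_g^0\quad(0\le g<g'<r).$$

Each class outside team $g$ is copied by exactly one builder class of team $g$, and no two classes copy each other.

Fix a set of $L=4r^2$ *slots*, among them two slots $(j,+)$ and $(j,-)$ for each class $j$. A *type* $\sigma$ consists of a class, an index in $\{1,\dots,9L^2+1\}$, and a partial map $\phi_\sigma$ from pairs (class, index) to slots which takes each value at most three times. There are $O(1)$ types. We write $\phi_\sigma(\tau)$ for the value at the class and index of $\tau$.

**The pattern of a level.** We build a graph $\Theta$ whose edges are labeled by classes or by types. For each team $g$ take a copy of $\mathbb Z/p$, called *region* $g$. For each class $j$ outside team $g$, join $x\ne j$ to $2j-x$ by one edge labeled $j$. For each type $\sigma$ of that class, join the vertex $j$ to an additional vertex, the *port* $(g,\sigma)$, by an edge labeled $\sigma$.

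Two distinct reflections of $\mathbb Z/p$ generate a transitive group. So if $\sigma,\tau$ have distinct classes outside team $g$, an alternating path runs from $(g,\sigma)$ to $(g,\tau)$ through all of region $g$. Here we read the classes of $\sigma,\tau$ as $\sigma,\tau$.

Add a vertex $(\sigma,\ell)$, called a *foot*, for each type $\sigma$ and slot $\ell$. A pair of types $\{\sigma,\tau\}$ receives a *track* in two cases:

- The class of $\sigma$ copies the class $j$ of $\tau$. The track runs from $(\sigma,(j,-))$ to $(\sigma,(j,+))$.
- The classes are distinct, neither copies the other, and $\phi_\sigma(\tau)$ and $\phi_\tau(\sigma)$ are defined. The track runs from $(\sigma,\phi_\sigma(\tau))$ to $(\tau,\phi_\tau(\sigma))$.

The track follows the paths just described through all regions other than those of the teams of $\sigma$ and $\tau$. We join these paths to each other and to the two feet by *wires*. A wire is a path of length two or three with its own interior vertices, labeled alternately by $\sigma$ and $\tau$. It begins with $\tau$ at a port or foot of type $\sigma$, and with $\sigma$ at one of type $\tau$. Each track is a simple alternating path with at least $(r-2)p\ge2m$ vertices.

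Discard unused feet. Then $\Theta$ is connected, has $rp+O(1)$ vertices, and has degrees $O(1)$.

Give each edge a *home*, namely a team containing none of the labels at either of its endpoints. Edges meeting region $g$ or its ports get home $g$. The labels at a foot belong to at most four teams. So we can require that

$$(3)\qquad\text{edges at a foot of team }g\text{ have their home in }\{g+1,\dots,g+5\}.$$

**The letters.** For each edge $e$ of $\Theta$ choose a builder $b(e)$ from its home, in the class that copies the class of the label of $e$. We require different builders for adjacent edges, and for edges whose labels have the same class. A greedy choice needs $p/2+O(1)$ letters in each builder class.

At each end of $e$ place three *pins*. They carry the letter $b(e)$ and anchors $z^0\in Z_g^0$ and $z^1\in Z_g^1$, where $g$ is the home of $e$. At each vertex, *tie* the anchor pins in a chain $z^0,z^1,z^0,z^1,\dots$, and tie each builder pin from a class $B_g^i$ to the pin $z^{1-i}$ of the same edge-end. The ties form a tree of degree at most three on the pins at that vertex. Tied pins have distinct classes, neither of which copies the other.

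Choose the anchors so that the pins at a vertex carry distinct letters, each anchor is on at most $L$ pins, and no two ties involve the same pair of letters. Each anchor class serves at most $4rp+O(1)$ pins, and the first and third conditions exclude $O(1)$ letters at each step. So a greedy choice needs $p/r+O(1)$ letters in each anchor class.

Give the two pins of $b(e)$ on $e$ the slots $(j,\pm)$, where $j$ is the class of the label of $e$. Give the pins of each anchor distinct slots. Each letter is tied to at most $3L$ others, so we can assign indices in such a way that letters tied to a common letter have different indices.

The type of a letter $x$ is now defined: its partial map sends the class and index of each letter tied to $x$ to the slot of the pin of $x$ in that tie. Finally, add one further letter of every type. The resulting alphabet has $|A|\le(r+2)p+O(1)$ letters.

**The complex.** Let $Y$ have the vertices $(u,n)$, for $u\in\Theta$ and $n\ge0$. On each level $n$, replace each edge of $\Theta$ by parallel *horizontal* edges, one for each letter in its label. For each pin at $u$ with letter $x$, type $\sigma$ and slot $\ell$, join the foot $(\sigma,\ell)$ on level $n$ to $(u,n+1)$ by a *vertical* edge labeled $x$. The choices of homes, letters and slots make this graph folded.

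For each $n$ attach cells of two kinds.

- For each edge $e$ of $\Theta$ and each letter $a$ in its label, attach an $a\,b(e)$-cell. It runs along the track of their types on level $n$, the two vertical edges given by the builder pins of $e$, and the $a$-edge over $e$ on level $n+1$.
- For each tie, attach a cell along the track of its two types on level $n$ and the vertical edges of its two pins.

A pair of letters $a,b$ occurs in at most one cell for each $n$. If it occurs, let $m_{ab}\ge m$ be half the length of that cell. Otherwise put $m_{ab}=\infty$. This defines $G$. Let $H\le G$ be the subgroup represented by $Y$ at a vertex $(v,0)$.

**Lemma 6.1.** *The group $\pi_1Y$ is free, of rank at most $(1+o(1))\,2m^2\,r(r+2)/(r-2)^2$.*

*Proof.* Consider the part of $Y$ on levels at most $n+1$. Each horizontal edge on level $n+1$ is free and lies on a cell of the first kind. Collapse these. At each top vertex, the vertical edges and the cells of the second kind form a tree in the link, so they collapse to one hanging edge.

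Hence $\pi_1Y$ is the fundamental group of level $0$. This is a folded graph, so it has at most $|A|(rp+O(1))/2$ edges. $\square$

**Lemma 6.2.** *Every path $w$ in $Y$ with $[w]=1$ is closed and null-homotopic.*

*Proof.* Suppose $m_{ab}<\infty$, and let $\gamma$ be an $ab$-component that does not bound a cell. Then $\gamma$ avoids, on every level, the track of the types of $a$ and $b$. We show that $\gamma$ is an arc with at most six edges.

Off this track, a vertex with horizontal edges labeled both $a$ and $b$ is a port or foot of a third type. No two such vertices are adjacent in $\Theta$. So horizontal subpaths of $\gamma$ have at most two edges.

The lower end of a vertical $a$-edge of $\gamma$ is a foot of the type of $a$ lying off the track, and so it has no horizontal $b$-edge. Thus $\gamma$ stops there or continues downwards along a vertical $b$-edge. In the latter case, (3) shows that the team of $b$ exceeds that of $a$ by one of $1,\dots,5$. Since $r\ge11$, this cannot also hold with $a$ and $b$ exchanged. So $\gamma$ consists of at most two edges going up, two horizontal edges and two edges going down.

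Now replace $w$ by a shortest path in its homotopy class relative to its endpoints. If it is nontrivial, Proposition 3.1 gives an alternating subpath of length $2m_{ab}-3>6$. This subpath lies on a cell, so $w$ can be shortened, a contradiction. $\square$

*Proof of Theorem C, part 2.* By Lemmas 6.1 and 6.2, $H\cong\pi_1Y$ is a free group, and it is nontrivial because level $0$ contains bigons. Choosing first $r$ and then $m$ large, we make its rank at most $(2+\varepsilon)m^2$.

Let $t\in G$ be spelled by a path from $(v,0)$ to $(v,1)$. Shifting levels shows that $tHt^{-1}\le H$. For $n\ge1$, the element $t^n$ is spelled by a path from $(v,0)$ to $(v,n)$, so $t^n\notin H$ by Lemma 6.2. Thus the cosets $t^iH$ are distinct, while

$$\bigcap_{i=0}^n t^iHt^{-i}=t^nHt^{-n}$$

is infinite for every $n$. By [10], a quasiconvex subgroup of a word-hyperbolic group has finite height: the number of distinct cosets whose conjugates have infinite common intersection is bounded. Hence $H$ is not quasiconvex. $\square$
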